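\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\GL}{{\mathrm{GL}}}

\begin{document}

\title[Landau's theorem for elements of infinite order]
{Landau's theorem for elements of infinite order in compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J.\,S.~Wilson conjectured that a profinite group with fewer than
$2^{\aleph_0}$ conjugacy classes of elements of infinite order is a
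torsion group, and he proved this for finitely generated groups. We
show, with no assumption on generators, that a counterexample must
have a just infinite pro-$p$ section which has an open coset of
finite exponent and is not linear over any field. We also prove the
conjecture for all compact groups whose finitely generated subgroups
are built from solvable, torsion and linear groups. We do not settle
the conjecture in full: we know of no just infinite group with the
two properties above, but we cannot prove that there is none.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a classical theorem of E.~Landau~\cite{Landau}, a large finite
group has many conjugacy classes. A.~Jaikin-Zapirain and
N.~Nikolov~\cite{JN} found the counterpart of this theorem for
compact groups: an infinite compact Hausdorff group has uncountably
many conjugacy classes. J.\,S.~Wilson then began to count only the
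classes of elements of prescribed order. He proved in~\cite{W22}
that, for an odd prime $p$, a profinite group with fewer than
$2^{\aleph_0}$ classes of $p$-elements has finite Sylow
$p$-subgroups.

This paper is about elements of infinite order. Let us say that a
compact group has \emph{few classes} if its elements of infinite
order fall into fewer than $2^{\aleph_0}$ conjugacy classes. Torsion
groups have few classes, and the problem is whether there are other
examples. Using the Lie-theoretic work of E.\,I.~Zelmanov~\cite{Z17},
Wilson~\cite[Theorem~A]{W23} showed that a finitely generated
profinite group with few classes is finite. He conjectured that this
result has a natural extension to arbitrary profinite groups. We
refer to that extension, namely that \emph{every profinite group with
few classes is a torsion group}, as Wilson's conjecture.

The obstacle is described in the introduction of~\cite{W23}. In a
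group with few classes the torsion elements are dense, and it is this
property that allows one to use Zelmanov's theorem. But that theorem
concerns finitely generated objects, and neither density of torsion
nor having few classes passes in any evident way to finitely
generated subgroups.

Our main result reduces the conjecture to a question about finitely
generated groups in which conjugacy classes no longer appear. An
\emph{open coset of finite exponent} in a profinite group is a coset
$tN$ of an open normal subgroup $N$ such that, for some $n\geq 1$, we
have $g^n=1$ for all $g\in tN$. A \emph{section} is a quotient of a
closed subgroup by a closed normal subgroup of it.

\begin{theorem}\label{main}
Let $G$ be a compact Hausdorff group with fewer than $2^{\aleph_0}$
conjugacy classes of elements of infinite order. Then one of the
following holds:
\begin{enumerate}
\item[(i)] $G$ is a torsion group.
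\item[(ii)] For some prime $p$, the group $G$ has a just infinite
pro-$p$ section which has an open coset of finite exponent and is
not linear over any field.
\end{enumerate}
\end{theorem}

Here and below, linearity is meant in the abstract sense, with no
continuity requirement. Theorem~\ref{main} falls short of Wilson's
conjecture, because we have not been able to exclude~(ii). We do not
know of any just infinite group as in~(ii), and we return to this
point in Section~\ref{section-questions}.

For a large class of groups we can exclude (ii), and so obtain the
conjecture unconditionally. In the next result the length of the
series, the derived lengths, the fields and the degrees may all
depend on the subgroup.

\begin{theorem}\label{local}
Let $G$ be a compact Hausdorff group. Assume that every finitely
generated closed subgroup of $G$ has a finite series of closed normal
subgroups in which each factor is solvable, torsion, or linear over
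some field. Then either $G$ is a torsion group or $G$ has at least
$2^{\aleph_0}$ conjugacy classes of elements of infinite order.
\end{theorem}

Wilson compares his conjecture with the problem of whether compact
torsion groups have finite exponent. An affirmative solution of that
problem has appeared in the recent preprint~\cite{FE}. With it, one
may read ``has finite exponent'' for ``is a torsion group'' in both
theorems. Our proofs do not depend on~\cite{FE}.

One of the ingredients of Theorem~\ref{main} is a Landau-type theorem
for torsion groups. It shows that it is enough to count the classes
in a rather thin set of elements of prime order.

\begin{theorem}\label{thin}
Let $\Gamma$ be a countably based profinite torsion group and let $E$
be a union of countably many conjugacy classes of $\Gamma$. Assume
that, for every prime $q$, every subgroup of $\Gamma$ isomorphic to
$C_q\times C_q$ contains a nontrivial element of $E$. Then $\Gamma$
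is finite.
\end{theorem}

The proof of Theorem~\ref{main} has two parts. In the first we pass
to a quotient which is an extension of a pro-$p$ group by a torsion
group. In the second we assume that (ii) fails. Then every
sufficiently large finitely generated subgroup acts on a $p$-adic
lattice that is one of its own sections, and an element with a fixed
vector in this lattice can be perturbed to an element of infinite
order. We glue these actions together with an ultrafilter and show
that the resulting kernel is closed and has a torsion quotient. At
that point Theorem~\ref{thin} forces the whole group to be finitely
generated.

The paper is organized as follows. Section~\ref{section-prelim}
contains the results that we quote and some lemmas on groups with few
classes. Theorem~\ref{thin} is proved in Section~\ref{section-thin}.
The two parts of the main argument occupy
Sections~\ref{section-first} and~\ref{section-second}, and the proofs
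of Theorems~\ref{main} and~\ref{local} are completed in
Section~\ref{section-proofs}. We close with examples and open
questions in Section~\ref{section-questions}.

\begin{remark}
The idea of producing cosets of finite exponent, and of deriving a
normal series from them, is Wilson's \cite{W83,W22,W23};
Lemma~\ref{cosets} and Section~\ref{section-first} follow his method.
The use of short cycles in Lemma~\ref{modules}(b) is in the style of
P.~Hall and G.~Higman~\cite{HH}, and the gluing by an ultrafilter is
an instance of Mal'cev's local method.
\end{remark}

\section{Preliminaries}\label{section-prelim}

Compact groups are Hausdorff. Subgroups are closed and generation is
topological, unless we use the word \emph{abstract}. The closure of a
set $X$ is denoted by $\overline X$. We call a normal subgroup $M$ of
$G$ \emph{cotorsion} if $G/M$ is a torsion group. The intersection of
two cotorsion subgroups is cotorsion.

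We begin with the results from the literature that we need. Besides
these we use the Feit--Thompson theorem.

\begin{theorem}[Wilson \cite{W83}, Zelmanov \cite{Z92}]\label{torsion}
Let $\Gamma$ be a profinite torsion group.
\begin{enumerate}
\item[(i)] $\Gamma$ has a finite series of characteristic subgroups
in which each factor is a pro-$q$ group for some prime $q$ or a
Cartesian product of isomorphic finite simple groups.
\item[(ii)] Every finitely generated subgroup of $\Gamma$ is finite.
\item[(iii)] If $\Gamma$ is infinite, then it has an infinite abelian
subgroup.
\end{enumerate}
\end{theorem}

\begin{theorem}[Wilson {\cite[Lemma~4.1]{W23}}]\label{series}
Let $P$ be a Sylow $p$-subgroup of a profinite group $G$. Suppose
that $t(N\cap P)$ has finite exponent for some $t\in P$ and some open
normal subgroup $N$ of $G$. Then $G$ has a finite series of
characteristic subgroups in which each factor is a pro-$p$ group, a
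pro-$p'$ group, or a Cartesian product of isomorphic finite simple
groups.
\end{theorem}

\begin{theorem}[Thompson \cite{Thompson}]\label{thompson}
If a finite solvable group of order coprime to $n$ has a
fixed-point-free automorphism of order dividing $n$, then its Fitting
height is bounded in terms of $n$.
\end{theorem}

\begin{theorem}[Larsen--Shalev \cite{LS}]\label{larsen-shalev}
Let $\Lambda$ be a finitely generated abstract linear group and $w$ a
nontrivial word. If the solutions of $w=1$ in the profinite
completion of $\Lambda$ form a set of positive Haar measure, then
$\Lambda$ is virtually solvable.
\end{theorem}

We turn to groups with few classes.

\begin{lemma}\label{basic}
Let $G$ be a compact group with few classes.
\begin{enumerate}
\item[(i)] Every quotient of $G$ has few classes.
\item[(ii)] $G$ is profinite.
\item[(iii)] If $G$ is not torsion, then it has a countably based
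quotient that is not torsion.
\item[(iv)] If $G$ is countably based, then it has only countably
many classes of elements of infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
Preimages of elements of infinite order have infinite order, and
preimages of non-conjugate elements are not conjugate. This
gives~(i).

If $G$ is not profinite, then by the Peter--Weyl theorem it maps onto
a subgroup of positive dimension of a unitary group. That subgroup
contains a circle, whose elements of infinite order have
$2^{\aleph_0}$ different spectra. This contradicts~(i).

For (iii), let $x$ have infinite order, choose open normal subgroups
$N_m$ with $x^m\notin N_m$ for $m\geq1$, and take
$G/\bigcap_m N_m$.

For (iv), let $N_1\geq N_2\geq\cdots$ be open normal subgroups with
trivial intersection. The set of classes of $G$ is the inverse limit
of the sets of classes of the groups $G/N_i$, and so it is a compact
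metrizable space. The classes of elements of infinite order form a
$G_\delta$ subset of it. Such a subset is countable or has
cardinality $2^{\aleph_0}$.
\end{proof}

\begin{lemma}\label{cosets}
Let $G$ be a countably based profinite group with few classes.
\begin{enumerate}
\item[(i)] Every nonempty open subset of $G$ contains an open coset
of finite exponent.
\item[(ii)] If $P$ is a Sylow $p$-subgroup of $G$, then there are
$t\in P$ and an open normal subgroup $N$ of $G$ such that
$t(N\cap P)$ has finite exponent.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(iv), the group $G$ is covered by countably many
closed sets, namely the sets $T_m=\{g\in G: g^m=1\}$ and the classes
of elements of infinite order.

Suppose that the class of $y$ contains $yN$, where $N$ is open and
normal. For every open normal subgroup $L\leq N$ we then have
$|\bC_{G/L}(yL)|\leq |G:N|$. So the orders of the elements $yL$ are
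bounded, and $y$ has finite order. Thus classes of elements of
infinite order have empty interior, and (i) follows from Baire's
theorem.

Now apply Baire's theorem to $P$. We find a coset $t(N\cap P)$, with
$t\in P$, that lies in some $T_m$ or in a single class of elements of
infinite order. Assume the latter, and let $g\in tN$. Since $tN$ is a
$p$-element of $G/N$, the $p$-part $g_p$ of $g$ lies in $tN$. The
group $\langle t\rangle(N\cap P)$ is a Sylow $p$-subgroup of
$\langle t\rangle N$ that supplements $N$. Therefore some
$N$-conjugate of $g_p$ lies in $tN\cap P=t(N\cap P)$. It follows that
$g_p$, and hence $g$, has infinite order. So $tN$ contains no torsion
element, contrary to~(i).
\end{proof}

\begin{corollary}\label{one-coset}
Every profinite group $G$ with few classes has an open coset of
finite exponent.
\end{corollary}

\begin{proof}
Otherwise we can choose open normal subgroups
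$N_1\geq N_2\geq\cdots$ such that every coset of $N_i$ contains an
element whose order modulo $N_{i+1}$ exceeds $i$. Then
$G/\bigcap_i N_i$ is countably based and has no open coset of finite
exponent. This contradicts Lemmas~\ref{basic}(i)
and~\ref{cosets}(i).
\end{proof}

\begin{lemma}\label{solvable}
Let $G$ be a profinite group with few classes. If $G$ has a solvable
cotorsion pro-$p$ subgroup $S$, then $G$ is torsion.
\end{lemma}

\begin{proof}
By induction on the derived length we may assume that $S$ is abelian.
Suppose that $G$ is not torsion. Then $S$ contains an element $x$ of
infinite order. The set $\Delta$ of all $\lambda\in\ZZ_p^\times$ such
that $x^\lambda$ is conjugate to $x$ is a subgroup, and different
cosets of $\Delta$ give different classes of elements of infinite
order. Hence $\Delta$ is infinite, and so it contains an element
$\lambda$ of infinite order. Write $x^\lambda=x^y$ with $y\in G$.
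Some power $y^m$ with $m\geq 1$ lies in $S$, so $x^{\lambda^m}=x$.
This forces $\lambda^m=1$, a contradiction.
\end{proof}

\section{Centralizers in torsion groups - Theorem~\ref{thin}}
\label{section-thin}

The idea of this section is that the centralizer of a random element
is large, and yet meets any given conjugacy class in a finite set.

\begin{lemma}\label{fatou}
Let $X$ be a conjugacy class of a countably based profinite group
$\Gamma$. Then $\bC_\Gamma(\gamma)\cap X$ is finite for almost all
$\gamma\in\Gamma$, with respect to the Haar measure.
\end{lemma}

\begin{proof}
Let $N_1\geq N_2\geq\cdots$ be open normal subgroups with trivial
intersection, and let $X_i$ be the image of $X$ in $\Gamma/N_i$. Let
$f_i(\gamma)$ be the number of fixed points of $\gamma$ in its action
on $X_i$ by conjugation. The action is transitive, so the
orbit-counting lemma gives $\int_\Gamma f_i=1$. Any finite subset of
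$\bC_\Gamma(\gamma)\cap X$ maps injectively into $X_i$ for all large
$i$. Therefore
\[|\bC_\Gamma(\gamma)\cap X|\leq\liminf_{i\to\infty} f_i(\gamma),\]
where the left side is read as $\infty$ for an infinite set. By
Fatou's lemma the right side has integral at most $1$, so it is
finite almost everywhere.
\end{proof}

\begin{lemma}\label{large}
An infinite profinite torsion group $\Gamma$ has an open subgroup
$\Gamma_0$ such that $\bC_\Gamma(\gamma)$ is infinite for every
$\gamma\in\Gamma_0$.
\end{lemma}

\begin{proof}
Let $\Gamma_0/L$ be the first infinite factor, counted from the top,
of the series in Theorem~\ref{torsion}(i). Then $\Gamma_0$ is open.
If $\Gamma_0/L$ is a pro-$q$ group, then it is not finitely
generated, by Theorem~\ref{torsion}(ii). In that case its Frattini
quotient is infinite, and we enlarge $L$ so that $\Gamma_0/L$ is this
quotient. Now in all cases $\Gamma_0/L$ is a Cartesian product of
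infinitely many nontrivial finite groups, so each of its elements has
an infinite centralizer.

Let $\gamma\in\Gamma_0$ and $m\geq1$. Let $F$ be generated by
$\gamma$ and by representatives of $m$ different elements of
$\bC_{\Gamma_0/L}(\gamma L)$. Then $F$ is finite, and
\[|\bC_F(\gamma)|\geq|\bC_{FL/L}(\gamma L)|\geq m.\]
Since $m$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
Suppose that $\Gamma$ is infinite. Open subgroups have positive
measure, so by Lemmas~\ref{fatou} and~\ref{large} there is an element
$\gamma$ such that $C=\bC_\Gamma(\gamma)$ is infinite and $C\cap E$
is countable.

By Theorem~\ref{torsion}(iii), the group $C$ has an infinite abelian
subgroup. An abelian profinite torsion group has finite exponent, by
Baire's theorem. Hence, for some prime $q$, the group $C$ has an
infinite closed elementary abelian $q$-subgroup $A$. The
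$\FF_q$-space $A$ is uncountable, whereas the abstract span of
$A\cap E$ is countable. So $A$ has a two-dimensional subspace that
meets this span trivially. This contradicts the hypothesis on $E$.
\end{proof}

\section{First part of the proof of Theorem~\ref{main}}
\label{section-first}

In this section we isolate a single prime.

\begin{proposition}\label{reduction}
Let $G$ be a compact group with few classes that is not torsion. Then
$G$ has a countably based profinite quotient which is not torsion and
has a cotorsion pro-$p$ subgroup for some prime $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic} we may assume that $G$ is profinite and
countably based. By Lemma~\ref{cosets}(i) there is an open coset $sN$
all of whose elements satisfy $g^n=1$, for some $n$. Let $\sigma$ be
the set of prime divisors of $2n$.

By Lemma~\ref{cosets}(ii), Theorem~\ref{series} applies for each
prime in $\sigma$. Take a common refinement of the resulting finitely
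many normal series and of $G\geq N\geq1$. Every factor of the
refinement has finite exponent, or is a pro-$q$ group with
$q\in\sigma$, or is a pro-$\sigma'$ section of $N$.

Let $X$ be a factor of the last kind, and let $Y$ be its quotient by
a $G$-invariant open normal subgroup. Then $Y$ has odd order, so it
is solvable. If $s$ fixes $u\in Y$, then $1=(su)^n=u^n$ in the
corresponding quotient of $G$, and so $u=1$. By
Theorem~\ref{thompson}, the Fitting height of $Y$ is bounded in terms
of $n$. Hence the lower Fitting series of $X$ reaches $1$ in finitely
many steps.

We have shown that $G$ has a series of normal subgroups
\[G=G_0\geq G_1\geq\cdots\geq G_r=1\]
whose factors are pronilpotent or of finite exponent. Let $i$ be
maximal such that $G/G_i$ is torsion. Then $i<r$, and
$F=G_i/G_{i+1}$ is pronilpotent and not torsion.

Only finitely many Sylow subgroups of $F$ are nontrivial. Otherwise
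$F$ would have $2^{\aleph_0}$ pairwise non-isomorphic infinite
procyclic subgroups, contrary to Lemma~\ref{basic}(i). So for some
prime $p$ the Sylow $p$-subgroup of $F$ is not torsion. The quotient
of $G/G_{i+1}$ by the Hall $p'$-subgroup of $F$ has the required
properties.
\end{proof}

\section{Second part of the proof of Theorem~\ref{main}}
\label{section-second}

Let us call a pro-$p$ group \emph{exceptional} if it is infinite and
finitely generated, has an open coset of finite exponent, and all of
its open subgroups have finite abelianization. The goal of this
section is the following result.

\begin{theorem}\label{exceptional}
Let $G$ be a compact group with few classes. If $G$ is not torsion,
then $G$ has an exceptional section.
\end{theorem}

We argue by contradiction. By Proposition~\ref{reduction}, for some
prime $p$ there is a countably based profinite group $G$ such that
\begin{equation}\label{hyp}
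\parbox{0.8\textwidth}{$G$ has few classes, is not torsion, has no
exceptional section, and has a cotorsion pro-$p$ subgroup $O$.}
\end{equation}
Every quotient of $G$ that is not torsion again
satisfies~\eqref{hyp}.

Let $P$ be a Sylow $p$-subgroup of $G$, so that $O\leq P$. By
Lemma~\ref{cosets}(ii), there are $t\in P$, an open normal subgroup
$N$ of $G$ and a power $n$ of $p$ such that
\begin{equation}\label{coset}
g^n=1\quad\text{for all } g\in t(N\cap P).
\end{equation}
We choose $G$, $P$, $t$ and $N$ so that $n$ is as small as possible.
Since $P$ is infinite, we have $n>1$.

Fix an element $x\in O$ of infinite order. Let $\cK$ be the set of
finitely generated subgroups of $G$ that contain $t$ and $x$.

\begin{lemma}\label{lattice}
Every $K\in\cK$ has normal subgroups $K_1\leq K_0$ such that $K_0$ is
open in $K$ and $K_0/K_1\cong\ZZ_p^d$ for some $d\geq1$.
\end{lemma}

\begin{proof}
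By Theorem~\ref{torsion}(ii), the subgroup $K\cap O$ is open in $K$.
Hence $H=\langle t\rangle(K\cap O)$ is an open subgroup of $K$
contained in $P$. It is finitely generated, it contains $x$, and its
open coset $t(N\cap H)$ has finite exponent. As $H$ is not
exceptional, some open subgroup of $H$ maps onto $\ZZ_p$. Let $K_0$
be the core in $K$ of that subgroup. Then $K_0$ is a finitely
generated pro-$p$ group with infinite abelianization, and we take for
$K_1$ the preimage of the torsion subgroup of this abelianization.
\end{proof}

\begin{lemma}\label{modules}
For every $K\in\cK$ there are a nonzero finite-dimensional
$\overline{\QQ}_pK$-module $W_K$ and a normal subgroup $R_K$ of $K$
with the following properties.
\begin{enumerate}
\item[(a)] If $g\in K$ fixes a nonzero vector of $W_K$ and $M$ is a
cotorsion subgroup of $G$, then $gM$ contains an element of infinite
order.
\item[(b)] If $g\in K\cap t(N\cap P)$, then $g^{n/p}\in R_K$.
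\item[(c)] If $a,b,c\in R_K\cap O$, then $[[a,b],c]$ acts trivially
on $W_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=K_0/K_1$ be as in Lemma~\ref{lattice}. The finite group
$K/K_0$ acts on $V$ by conjugation. Let $W_K$ be an irreducible
submodule of $V\otimes_{\ZZ_p}\overline{\QQ}_p$. It is induced from a
primitive module, so we may write
\[W_K=U_1\oplus\cdots\oplus U_m,\]
where $K$ permutes the $U_i$ transitively and the stabilizer $H_i$ of
$U_i$ acts irreducibly and primitively on $U_i$. Put
$R_K=\bigcap_i H_i$.

(a) Since $g$ has eigenvalue $1$ on $V\otimes\overline{\QQ}_p$, it
fixes a nonzero element $v\in V$. By Theorem~\ref{torsion}(ii), the
subgroup $K\cap M$ is open in $K$. So some nonzero multiple of $v$ is
the image of an element $u\in K_0\cap M$. The images of $g$ and $u$
in $K/K_1$ commute, and that of $u$ has infinite order. Therefore at
least one of $g$ and $gu$ has infinite order.

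(b) The subgroup $M=N\cap O$ is cotorsion and
$gM\subseteq t(N\cap P)$. By \eqref{coset} and (a), the element $g$
fixes no nonzero vector of $W_K$. Suppose that some $U_i$ lies in a
$\langle g\rangle$-orbit of length $n$, and let $0\neq w\in U_i$.
Since $g^n=1$, the vector
\[w+wg+\cdots+wg^{n-1}\]
is fixed by $g$, and it is nonzero because its terms lie in different
summands. This is impossible. So every orbit length divides $n/p$,
which means that $g^{n/p}\in R_K$.

(c) Fix $i$. The image $S$ of $R_K\cap O$ in $\GL(U_i)$ is a finite
normal $p$-subgroup of the image of $H_i$. By primitivity and
Clifford's theorem, every abelian normal subgroup of the latter group
consists of scalars. Suppose that $S$ has nilpotency class $k\geq3$.
Then $\gamma_{k-1}(S)$ is abelian, because $2(k-1)>k$. It is
therefore scalar, and $\gamma_k(S)=1$, a contradiction. So $S$ has
class at most $2$. This holds for all $i$, and (c) follows.
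\end{proof}

The set $\cK$ is directed by inclusion. We may therefore choose an
ultrafilter on $\cK$ that contains $\{K\in\cK:K\geq K'\}$ for every
$K'\in\cK$. We say that a statement holds for \emph{most} $K$ if the
subgroups for which it holds form a member of the ultrafilter. Every
finite subset of $G$ is contained in most $K$. Define
\begin{align*}
R&=\{g\in G: g\in R_K \text{ for most } K\},\\
D&=\{g\in G: \text{for most } K,\ g \text{ lies in } K
\text{ and acts trivially on } W_K\}.
\end{align*}
These are abstract normal subgroups of $G$.

\begin{lemma}\label{cotorsion}
The subgroups $\overline R$ and $\overline D$ are cotorsion.
\end{lemma}

\begin{proof}
By Lemma~\ref{modules}(b), we have $g^{n/p}\in R$ for all
$g\in t(N\cap P)$. The image of $t(N\cap P)$ in $G/\overline R$ is
thus a nonempty open subset of a Sylow $p$-subgroup on which
$g^{n/p}=1$. By the minimality of $n$, the group $G/\overline R$ does
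not satisfy~\eqref{hyp}. Hence it is torsion.

It follows that $S=\overline R\cap O$ is a cotorsion pro-$p$
subgroup. A commutator of an element of $R$ with an element of $O$
lies in $R\cap O$. By continuity,
\[[S,S]\leq[\overline R,O]\leq\overline{R\cap O}.\]
By Lemma~\ref{modules}(c), we have $[[a,b],c]\in D$ for all
$a,b,c\in R\cap O$. So the image of $\overline{R\cap O}$ in
$G/\overline D$ has class at most $2$, and the image of $S$ is
solvable. Lemma~\ref{solvable} now shows that $G/\overline D$ is
torsion.
\end{proof}

\begin{lemma}\label{closed}
The subgroup $D$ is closed.
\end{lemma}

\begin{proof}
Let $d\in D$ and let $L$ be an open normal subgroup of $G$. By
Lemma~\ref{cotorsion}, the subgroup $L\cap\overline D$ is cotorsion.
By Lemma~\ref{modules}(a), the coset $d(L\cap\overline D)$ contains
an element of infinite order. Since $D$ is dense in $\overline D$,
the elements of infinite order of $\overline D$ are dense in
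$\overline D$. So each closed set $\{g\in\overline D:g^m=1\}$ has
empty interior in $\overline D$.

By Lemma~\ref{basic}(iv) and Baire's theorem, some conjugacy class
$X$ of $G$ contained in $\overline D$ has nonempty interior in
$\overline D$. The dense subgroup $D$ meets $X$. Being normal in $G$,
it contains $X$. Therefore $D$ is open in $\overline D$, and so
$D=\overline D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exceptional}]
We keep the notation above. By Lemmas~\ref{cotorsion}
and~\ref{closed}, the pro-$p$ subgroup $O\cap D$ is closed and
cotorsion. Its Frattini subgroup $M$ is then cotorsion as well. Put
$\Gamma=G/M$, and let $E$ be the set of cosets of $M$ that contain an
element of infinite order. By Lemma~\ref{basic}(iv), the set $E$ is a
union of countably many conjugacy classes of $\Gamma$.

Let $q$ be a prime, and suppose that $aM$ and $bM$ generate a
subgroup isomorphic to $C_q\times C_q$. Then $a^q$, $b^q$ and $[a,b]$
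lie in $M\leq D$. So there is $K\in\cK$ that contains $a$ and $b$ and
for which these three elements act trivially on $W_K$. The group
$C_q\times C_q$ then acts on $W_K$ through $a$ and $b$, and it has a
common eigenvector. Since this group is not cyclic, some $a^ib^j$
with $(i,j)\not\equiv(0,0)\pmod q$ fixes the eigenvector. By
Lemma~\ref{modules}(a), the nontrivial element $a^ib^jM$ of $\Gamma$
lies in $E$.

Theorem~\ref{thin} now implies that $\Gamma$ is finite. Thus
$O\cap D$ is an open pro-$p$ subgroup with finite Frattini quotient,
and $G$ is finitely generated. Hence $G\in\cK$. By
Lemma~\ref{lattice}, some quotient of $G$ has an open normal subgroup
isomorphic to $\ZZ_p^d$ with $d\geq1$. This contradicts
Lemma~\ref{solvable}.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{local}}
\label{section-proofs}

It remains to relate exceptional groups to linear groups. We first
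note that an exceptional group has no infinite virtually solvable
quotient. Indeed, the derived series of an open solvable subgroup of
such a quotient has a first infinite factor, and this factor is the
abelianization of an open subgroup.

\begin{lemma}\label{linear}
Let $K$ be a finitely generated profinite group with an open coset of
finite exponent. If $K$ is linear over a field, then $K$ is virtually
solvable.
\end{lemma}

\begin{proof}
Let $g^n=1$ hold on the open coset $sN$, and let $\Lambda$ be a dense
finitely generated abstract subgroup of $K$. Then $\Lambda\cap sN$ is
a coset of a subgroup of finite index in $\Lambda$. Its closure in
the profinite completion of $\Lambda$ is open and consists of
solutions of $g^n=1$. By Theorem~\ref{larsen-shalev}, the group
$\Lambda$ is virtually solvable, and hence so is $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ is not torsion. By Theorem~\ref{exceptional} it has
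an exceptional section. Like every infinite finitely generated
pro-$p$ group, this section has a just infinite quotient $J$. The
group $J$ has an open coset of finite exponent and is not virtually
solvable. By Lemma~\ref{linear}, it is not linear over any field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that $G$ has few classes and is not torsion. Then $G$ is
profinite. It has an open coset $sN$ of finite exponent, by
Corollary~\ref{one-coset}, and an exceptional section $J$, by
Theorem~\ref{exceptional}. Since $J$ is finitely generated, it is a
section of a finitely generated subgroup $K$ that contains $s$.

Let $X=A/B$ be a factor of the given series of $K$. We claim that
every finitely generated subgroup $Y$ of $X$ is virtually solvable.
This is clear if $X$ is solvable, and it follows from
Theorem~\ref{torsion}(ii) if $X$ is torsion. Suppose that $X$ is
linear. As $s$ has finite order, $X$ has finite index in the subgroup
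$X\langle sB\rangle$ of $K/B$, which is therefore linear too. The
image of $s(N\cap K)$ meets $\langle Y,sB\rangle$ in an open coset of
finite exponent. So the claim follows from Lemma~\ref{linear}.

The property in the claim passes to sections. Hence $J$ has a finite
normal series whose factors have this property. Let $J_0/J_1$ be the
first infinite factor, counted from the top. Then $J_0$ is open in
$J$, so $J_0/J_1$ is finitely generated and thus virtually solvable.
As noted above, some open subgroup of $J_0$ then has infinite
abelianization. This is impossible, since $J$ is exceptional.
\end{proof}

\section{Examples and open questions}\label{section-questions}

An open coset of finite exponent does not by itself make a group
torsion. Let $\zeta$ be a primitive $p$th root of unity. In the just
infinite pro-$p$ group $\ZZ_p[\zeta]\rtimes\langle\zeta\rangle$,
every element outside $\ZZ_p[\zeta]$ has order $p$.

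It is also not enough to count the classes inside one normal
subgroup. In $\ZZ_p\rtimes\ZZ_p^\times$, two elements of the normal
subgroup $\ZZ_p$ are conjugate exactly when they have the same
valuation, so this subgroup is a union of countably many classes.

Finally, Theorem~\ref{thin} fails for groups that are not torsion,
even if they have many elements of prime order. In the pro-$p$ group
\[\FF_p[[z]]\rtimes\bigl(1+z\FF_p[[z]]\bigr)\]
the torsion elements are those of $\FF_p[[z]]$. The class of a
nonzero power series is determined by its leading term, so there are
only countably many classes of torsion elements.

By Theorem~\ref{exceptional}, an affirmative answer to the following
question would prove Wilson's conjecture.

\begin{question}\label{question}
Let $K$ be an infinite finitely generated pro-$p$ group with an open
coset of finite exponent. Must some open subgroup of $K$ map onto
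$\ZZ_p$?
\end{question}

The answer is affirmative if $K$ is linear, by Lemma~\ref{linear}. It
is also affirmative if the coset has exponent $p$, since $K$ is then
virtually nilpotent by a theorem of E.\,I.~Khukhro~\cite{Khukhro};
see the discussion in~\cite{LS}. In a counterexample the torsion
elements could not be dense, by a theorem of Zelmanov
\cite[Theorem~C]{W23}. Coset identities in $p$-adic analytic groups
and in some other classes of pro-$p$ groups are studied
in~\cite{KOTVW}. We do not know whether the methods of~\cite{FE} can
be adapted to answer Question~\ref{question}.

Wilson's conjecture has a version for a single prime, which
corresponds to \cite[Theorem~B]{W23}. Our argument does not cover it,
because Lemma~\ref{lattice} needs $G/O$ to be a torsion group.

\begin{question}
Let $G$ be a profinite group with fewer than $2^{\aleph_0}$ conjugacy
classes of $p$-elements of infinite order. If a Sylow $p$-subgroup of
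$G$ has no exceptional section, must it be a torsion group?
\end{question}

\end{document}
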